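\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[A Runge Theorem for Monopoles]{A Runge Theorem for BPS Monopoles via Radial Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every solution of the $SU(2)$ Bogomolny equation, defined near a compact subset of $\R^3$ with connected complement, is a smooth limit of finite energy monopoles. The hypothesis on the complement is necessary. Further, every finite jet of a solution is the jet of a monopole, and the zeros and anti-zeros of the Higgs field in a ball may be prescribed at will.
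\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We determine here which gauge and Higgs fields can be seen in a bounded region of an $SU(2)$ Euclidean monopole. Braden and Enolski \cite{BE2} have written down the fields of charge two, and they point out how much less is known about monopoles than about their moduli spaces. Their method applies in any charge once a spectral curve is given, but few such curves are known. It has therefore been unclear how far finite energy restricts the fields. We shall find that, if the charge and mass are free, there is no local restriction beyond the field equation.

By a \emph{solution} we mean a smooth $SU(2)$ pair $\cA=(A,\Phi)$ on an open subset of $\R^3$ satisfying
\begin{equation}\label{bog}
D_i\Phi=\tfrac12\epsilon_{ijk}F_{jk},
\end{equation}
with no boundary condition. A \emph{monopole} of charge $n$ and mass $m$ is a finite energy solution on $\R^3$ with $|\Phi|=m-n/2r+O(r^{-2})$, where $|\Phi|^2=-\frac12\Tr\Phi^2$.

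The proof draws on the following earlier work.
\begin{enumerate}[(i)]
\item Jarvis's correspondence between monopoles and rational maps \cite{Ja}.
\item Donaldson's solution of the Dirichlet problem for Hermitian Yang--Mills metrics \cite{D1}, and Uhlenbeck and Yau's idea of extracting a holomorphic object from a divergent sequence of metrics \cite{UY}.
\item The uniformly transverse sections of Donaldson and Auroux \cite{D3,Au}.
\item Bolognesi's picture of a large charge lying in a thin wall \cite{Bo}, and Ward's doubly periodic model of such a wall \cite{Wa}.
\item The method, familiar in Oka theory \cite{Fo}, of passing from approximation on simple sets to approximation on general ones by gluing.
\end{enumerate}
The new point is that a wall built from the two theta functions of level two imposes a Dirichlet condition on the field inside it, and that the boundary value may be chosen freely through the rational map.

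\subsection{Three Earlier Approaches}

\subsubsection{The ADHMN construction}
Every monopole arises from Nahm data and from a spectral curve obeying Hitchin's transcendental constraints \cite{Hi}. The fields may be recovered from the curve \cite{BE1,BE2}. Numerical use of the construction revealed \emph{anti-zeros}, zeros of $\Phi$ of negative degree, in certain symmetric monopoles \cite{HS,Su}. These studies concern particular monopoles of low charge.

\subsubsection{Gluing and magnetic bags}
Taubes constructed monopoles with Higgs zeros near given widely separated points \cite{JT}, and later monopoles resembling a spherical bag \cite{Ta}; see also \cite{LW}. Sun and Wang \cite{SW} have recently proved Bolognesi's conjecture for nested bags of nonnegative charge. These constructions join unit monopoles by an abelian field. The bag theorems describe the abelian limit of $|\Phi|/n$. They do not describe the nonabelian field of order one that remains inside a bag, which is our concern.

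\subsubsection{The approximation of instantons}
The closest precedent is Donaldson's Runge theorem for the anti-self-duality equation \cite{D2}. He extends a local solution arbitrarily and cancels the error with many small instantons. That method is not available for monopoles. The size of a monopole is fixed by the surrounding Higgs field, so small ones exist only where $|\Phi|$ is large, and there their long range field is abelian.

\subsection{Overview and Principal Results}

\begin{theorem}\label{runge}
Let $X$ be a compact subset of an open ball $B_R$, with $\R^3\setminus X$ connected, and let $\cA$ be a solution defined near $X$. There are monopoles $\cA_n$ of charge $n$ and mass $n/2R$ which, after gauge transformations, converge to $\cA$ in $C^\infty$ on a neighbourhood of $X$.

If $\R^3\setminus X$ is disconnected, some solution defined near $X$ is not a limit of monopoles on any neighbourhood of $X$.
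\end{theorem}

Thus the algebro-geometric solutions given by the ADHMN construction are dense among all local solutions. A single monopole can, for instance, imitate any finite number of unrelated solutions on disjoint closed balls. Finitely many conditions may be met exactly.

\begin{theorem}\label{jets}
Let $\cA$ be a solution defined near a point, and let $k\ge0$. For all sufficiently large $n$ there is a monopole of charge $n$ which, in a suitable gauge, has the same $k$-jet as $\cA$ at that point.
\end{theorem}

\begin{theorem}\label{zeros}
Let $x_1,\dots,x_p$ be distinct points of an open ball $B$, and let $\epsilon_1,\dots,\epsilon_p\in\{\pm1\}$. For all sufficiently large $n$ there is a monopole of charge $n$ and mass $1$ whose Higgs zeros in $\overline B$ are exactly the $x_j$, with $x_j$ nondegenerate of degree $\epsilon_j$.
\end{theorem}

We do not solve Hitchin's constraints, and we do not estimate the charge required in these theorems.

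Section \ref{sback} gives the background. Sections \ref{srat}--\ref{swall} prove approximation on star-shaped domains: we choose a rational map, write down an approximate solution $K_n$, show that the true monopole stays a bounded distance from it, and identify the wall. Section \ref{sgen} proves Theorem \ref{runge}, and Section \ref{szero} proves Theorems \ref{jets} and \ref{zeros}. Several technical proofs are placed in the Appendix.

\section{Background}\label{sback}

\subsection{Holomorphic frames}
Take polar coordinates $(r,\omega)$, with $\zeta$ a suitably oriented stereographic coordinate for $\omega\in S^2$. For a solution the operators $D_r-i\Phi$ and $D_{\bar\zeta}$ commute, and we call a section \emph{holomorphic} if both annihilate it. On a star-shaped domain there is a unique holomorphic frame $G$ with $G(0)=1$, and $\det G=1$. The metric $H=G^\dagger G$ satisfies $H=1+O(r)$, $H^{-1}\partial_rH=2iG^{-1}\Phi G$ and
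\begin{equation}\label{mu}
\mu(H):=\partial_r(H^{-1}\partial_rH)+\frac{(1+|\zeta|^2)^2}{r^2}\,\partial_{\bar\zeta}(H^{-1}\partial_\zeta H)=0
\end{equation}
(see \cite{Ja,IS}). It determines the solution up to gauge. The associated scalar operator is
\[
\cL=\partial_r^2+r^{-2}\Delta_{S^2},\qquad \Delta(f/r)=r^{-1}\cL f .
\]
There is also a \emph{flat} version, in coordinates $(z,t)\in\C\times\R$. It uses $D_t-i\Phi$ and $D_{\bar z}$, and has
\[
\mu(H)=\partial_t(H^{-1}\partial_tH)+4\partial_{\bar z}(H^{-1}\partial_zH),\qquad \cL=\Delta .
\]
It is the limit of the radial version under magnification about a point other than the origin. In either version, adjoining a coordinate $\theta$ and using $r+i\theta$ or $t+i\theta$ turns $\mu(H)$ into the contracted Chern curvature of $H$.

\subsection{Comparison and compactness}
All metrics will have determinant one. Write $e^{\pm d}$, with $d\ge 0$, for the eigenvalues of $K^{-1}H$; then $d=d(H,K)$ is the hyperbolic distance. We measure $\mu(K)$ in the operator norm of $K$.

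\begin{lemma}\label{ineq}
In either version:
\begin{enumerate}[(a)]
\item $\cL\,d(H,K)\ge-|\mu(H)|-|\mu(K)|$ weakly.
\item If $\mu(H)=\mu(K)=0$ and $d(H,K)$ is constant, then $K^{-1}H$ is holomorphic. In particular it is independent of $r$ or $t$.
\item If $\mu(H)=0$ then $\cL\log H(v,v)\ge0$ for holomorphic $v$. Also $\cL\log\Tr H\ge0$ and $\cL\Tr H\ge4|\Phi|^2\Tr H$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{compact}
Let $\cA_j$ be solutions on a connected open set.
\begin{enumerate}[(a)]
\item If $|\Phi_j|$ is locally uniformly bounded, a subsequence converges in $C^\infty_{\rm loc}$ after gauge transformations. On a star-shaped set one may use the radial gauge.
\item Suppose that $\cA_j$ has metric $H_j$ and that, for some $x_0$, the functions $\log\Tr H_j-\log\Tr H_j(x_0)$ are locally uniformly bounded above. Then $|\Phi_j|$ is locally uniformly bounded.
\item If the $H_j$ are locally uniformly bounded, they are precompact in $C^\infty_{\rm loc}$.
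\end{enumerate}
Parts (b) and (c) hold in the flat version, in the radial version away from the origin, and along a sequence of magnifications of the latter.
\end{lemma}

The proofs are in Appendices \ref{pineq} and \ref{pcompact}. We also recall that $|\Phi|$ is subharmonic for any solution.

\subsection{Two existence theorems}
For a monopole, the vectors $v\in\C^2$ for which $Gv$ decays along the ray $\omega$ form a line $\ell(\omega)$.

\begin{theorem}[Jarvis \cite{Ja}]\label{jarvis}
For any $m>0$ and any rational map $\ell:\PP^1\to\PP^1$ of degree $n$ there is a monopole of charge $n$ and mass $m$, with a framing at the origin, whose decaying lines are given by $\ell$.
\end{theorem}

For unit vectors $v$ we have, uniformly in $\omega$ (Appendix \ref{pdecay}),
\begin{equation}\label{decay}
H(v,v)\le e^{2mr},\qquad\text{and}\quad H(v,v)\le e^{-2mr+o(r)}\ \text{ if } v\in\ell(\omega).
\end{equation}

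\begin{theorem}[Donaldson \cite{D1}]\label{dirichlet}
Let $E$ be a holomorphic bundle over a compact connected K\"ahler manifold with nonempty boundary. Any Hermitian metric on $E$ over the boundary extends uniquely to a metric with vanishing contracted curvature.
\end{theorem}

We use this on $\overline U\times S^1$, where $U\subset\R^3$ is a smooth bounded domain. By uniqueness, $S^1$-invariant data of determinant one give an invariant metric of determinant one, and so a solution on $U$.

\section{The Rational Map}\label{srat}

Throughout Sections \ref{srat}--\ref{swall} we fix $\Omega=\{r<\rho(\omega)\}$, with $\rho$ smooth and positive, and a solution $\cA$ defined near $\overline\Omega$. Let $H$ be its metric and put $H_b(\omega)=H(\rho(\omega),\omega)$. The positive constants $C,c$ do not depend on $n$, which is taken large.

\subsection{The exterior field}
Let $u$ be the harmonic function outside $\Omega$ with $u=0$ on $\partial\Omega$ and $u=m_0-1/2r+O(r^{-2})$. This determines $m_0>0$; for $\Omega=B_R$ we have $m_0=1/2R$. By Hopf's lemma $a(\omega):=\partial_ru|_{\partial\Omega}>0$. Set
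\[
\psi(r,\omega)=2\int_{\rho(\omega)}^ru(r',\omega)\,dr'=a(r-\rho)^2+O((r-\rho)^3).
\]
Since $\partial_r(r^2\cL\psi)=2r^2\Delta u=0$, the function $\kappa=r^2\cL\psi$ depends only on $\omega$. Evaluating on $\partial\Omega$ gives $\kappa=2a(\rho^2+|\nabla\rho|^2)>0$. Averaging over a large sphere shows that $\kappa$ has mean $1$. We may therefore give $\mathcal O(1)$ a positively curved metric whose local holomorphic frames $e$ satisfy
\begin{equation}\label{kappa}
|e|^2=e^{-\varphi},\qquad \Delta_{S^2}\varphi=\kappa=r^2\cL\psi .
\end{equation}

\subsection{Theta functions}
For entire $f$ put $\|f\|(\xi)=|f(\xi)|e^{-\pi|\xi|^2/2}$ and
\[
T_\gamma f(\xi)=e^{-\pi\bar\gamma\xi-\pi|\gamma|^2/2}f(\xi+\gamma).
\]
Let $\Gamma$ be the lattice generated by $\gamma_1=1/\sqrt2$ and $\gamma_2=i/\sqrt2$. The functions fixed by $T_{2\gamma_1}$ and $T_{2\gamma_2}$ are the theta functions of level two. They form a two-dimensional space with no common zero, on which $T_{\gamma_1}$ and $T_{\gamma_2}$ act as anticommuting unitary operators. Let $\Theta:\C\to\C^2$ have an orthonormal basis as its components. Then
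\begin{equation}\label{theta}
T_\gamma\Theta=g_\gamma\Theta\qquad(\gamma\in\Gamma),
\end{equation}
where the $g_\gamma\in U(2)$ act irreducibly and are scalar for $\gamma\in2\Gamma$. The function $\|\Theta\|$ is positive and $\Gamma$-periodic.

\subsection{The choice of map}
Near a point of $S^2$ let $z$ denote a local holomorphic coordinate centred there, magnified by $\sqrt n$.

\begin{lemma}\label{sections}
There are holomorphic sections $s_n$ of $\C^2\otimes\mathcal O(n)$, and sets $S_n\subset S^2$ whose complements have area tending to zero, with these properties.
\begin{enumerate}[(a)]
\item $c\le|s_n|\le C$ everywhere.
\item Let $\omega$ lie in $S_n$ for all $n$ in some sequence. Along a subsequence, and locally uniformly in the coordinate $z$ about $\omega$,
\[
[s_n]\to[H_b(\omega)^{-1/2}\Theta(\alpha z+\xi_0)],\qquad |s_n|_{H_b}\to\|\Theta\|(\alpha z+\xi_0).
\]
Here $\xi_0\in\C$, and $\alpha\neq0$ depends only on $\omega$.
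\end{enumerate}
The section $s_n$ depends continuously on $H_b$, and $S_n$ is independent of $H_b$.
\end{lemma}

This is proved in Appendix \ref{psections}. By (a), $\ell=[s_n]$ is a rational map of degree $n$. We let $\cA_n$ be the monopole of mass $nm_0$ given by Theorem \ref{jarvis}, and write $H_n$ for its metric.

\section{The Matrix $K_n$}\label{sK}

Put $\tau=\sqrt n\,(r-\rho(\omega))$. Let $\Pi$ be the $H_b$-orthogonal projection onto $\ell$, and for $\tau\ge0$ set
\[
w=n\psi+\log|s_n|^2_{H_b}.
\]
Choose a smooth $\chi_0$ with $\chi_0(\tau)=\tau$ for $\tau\le0$ and $\chi_0(\tau)=0$ for $\tau\ge1$. Choose a cutoff $\chi$ which is $0$ for $\tau\le1$ and $1$ for $\tau\ge2$. Define
\begin{equation}\label{defK}
K_n=H\big(\rho+\chi_0(\tau)/\sqrt n,\ \omega\big)\,\exp\big(\chi(\tau)\,w\,(1-2\Pi)\big).
\end{equation}
Thus $K_n=H$ on $\Omega$, while $K_n=H_b\,(e^{-w}\Pi+e^{w}(1-\Pi))$ for $\tau\ge2$.

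\begin{lemma}\label{error}
We have $\mu(K_n)=0$ on $\Omega$, and $|\mu(K_n)|\le Cne^{-c\tau}$ outside $\Omega$.
\end{lemma}

The computation is in Appendix \ref{perror}.

\subsection{Magnification}
Magnify $\R^3$ by $\sqrt n$ about points $x_n\in\partial\Omega$, with $t$ along the radial direction. Pass to a subsequence, and make a constant change of basis so that the limiting value of $H_b$ is $1$. Then $n^{-1}\cL\to\Delta$, and $\tau\to t-\lambda(z)$ with $\lambda$ real linear. We continue to call this limit $\tau$. Also $n\psi\to a\tau^2$ with $a>0$, and in suitable frames $n\varphi\to b|z|^2$ with $b>0$. By Montel's theorem $s_n$ tends to an entire $s:\C\to\C^2$ with
\begin{equation}\label{sbound}
c\le|s|^2e^{-b|z|^2}\le C .
\end{equation}
Hence $K_n$ converges smoothly on compact sets to
\begin{equation}\label{Kinf}
K_\infty=\exp\big(\chi(\tau)\,w\,(1-2\Pi)\big),\qquad w=a\tau^2+\log\big(|s|^2e^{-b|z|^2}\big),
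\end{equation}
where $\Pi$ is the orthogonal projection onto $[s]$.

\begin{lemma}\label{spread}
Let $s$ satisfy \eqref{sbound} and let $\eta>0$. There is $c_\eta>0$ such that, for every unit square $Q\subset\C$ and unit covector $\phi$, the subset of $Q$ on which $|\phi(s)|<c_\eta|s|$ has area less than $\eta$.
\end{lemma}

\begin{proof}
The translates $e^{-b\bar z_0z-b|z_0|^2/2}s(z+z_0)$ also satisfy \eqref{sbound}. If the lemma failed, a limit $s'$ of translates would have $\phi(s')=0$ on a set of positive area, and so everywhere, for some $\phi\ne0$. Then $s'$ would be a fixed vector times an entire function $g$ without zeros. The harmonic function $\log|g|^2$ would equal $b|z|^2+O(1)$, which is impossible.
\end{proof}

\section{The Distance from $H_n$ to $K_n$}\label{sbound2}

The maximum principle alone bounds this distance by $C\sqrt n$. The following Liouville theorem removes the factor $\sqrt n$.

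\begin{lemma}\label{liouville}
Let $K_\infty$ be as in \eqref{Kinf}. There is no pair consisting of a subharmonic function $f$ on $\R^3$ and an entire covector $\phi(z)$ without zeros such that $W=f+\log|\phi|^2_{K_\infty}$ satisfies
\[
W(0)=0,\qquad W\le C(1+|x|),\qquad \Delta W\ge-Ce^{-c|\tau|}.
\]
\end{lemma}

\begin{proof}
Let $R$ be large. The Newton potential at $0$ of $e^{-c|\tau|}$ restricted to $B_R$ is $O(R)$. So the mean of $W$ over $B_R$ is at least $-CR$, and the upper bound on $W$ gives
\begin{equation}\label{L1}
\int_{B_R}|W|\le CR^4 .
\end{equation}

Put $F=f+\log|\phi|^2$. This is subharmonic on $\R^3$ and equals $W$ for $\tau\le0$. There $\Delta W\ge\nu:=\Delta\log|\phi|^2\ge0$, and $\nu$ depends only on $z$. Take a test function $\vartheta\ge0$ supported in $\{\tau<0\}$, with $\vartheta\ge1$ on $\{|z|\le2,\ -2\le\tau\le-1\}$. Pairing with $\vartheta(x/R)$ and using \eqref{L1} yields
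\[
\int_{|z|\le2R}\nu\le CR .
\]

Now $\nu$ is a constant multiple of the energy density of $[\phi]:\C\to\PP^1$. Tile the plane by unit squares. By Poincar\'e's inequality there is, for each square $Q$, a point $[\phi_Q]\in\PP^1$ with $\int_Q\operatorname{dist}([\phi],[\phi_Q])^2\le C\int_Q\nu$. Fix $\eta>0$ and apply Lemma \ref{spread} to the $\phi_Q$. We find that
\[
|\phi(s)|\ge\tfrac12c_\eta|\phi|\,|s|
\]
for all $|z|\le R$ outside a set $Z$ of area at most $C\eta R^2+C_\eta R$.

For $\tau\ge2$ the dual norm is
\[
|\phi|^2_{K_\infty}=e^{w}\,|\phi(s)|^2/|s|^2+e^{-w}|\phi(1-\Pi)|^2,\qquad w=a\tau^2+O(1).
\]
Therefore on $B_R\cap\{\tau\ge0\}$
\[
F\le W-a\tau^2+C_\eta\quad(z\notin Z),\qquad F\le W+a\tau^2+C\quad(z\in Z).
\]
Averaging over $B_R$ gives
\[
0=F(0)\le C_\eta R-c_1R^2+C_2\,\eta R^2,
\]
with $c_1>0$ and $C_2$ independent of $\eta$ and $R$. This fails for small $\eta$ and large $R$.
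\end{proof}

\begin{proposition}\label{bounded}
We have $d(H_n,K_n)\le Cr$ on $\R^3$.
\end{proposition}

\begin{proof}
Write $d_n=d(H_n,K_n)$ and $\delta_n=d_n/r$. The function $\delta_n$ is bounded near the origin. Since $w=2nm_0r+o(r)$, \eqref{decay} gives $\Tr K_n^{-1}H_n\le e^{o(r)}$, so $\delta_n\to0$ at infinity. By Lemmas \ref{ineq} and \ref{error}, $\delta_n$ is subharmonic on $\Omega\setminus0$, and in general $\Delta\delta_n\ge-Cne^{-c\tau}1_{\tau\ge0}$. If $p_n$ is the Newton potential of $Cne^{-c\tau}1_{\tau\ge0}$, then
\begin{equation}\label{crude}
\delta_n\le p_n\le C\sqrt n .
\end{equation}

Let $x_n$ be a maximum point of $\delta_n$ on $\partial\Omega$. Outside $\Omega$ we have $|\nabla\tau|^2\ge n$ and $|\Delta\tau|\le C\sqrt n$, so $\delta_n+C'e^{-c\tau}$ is subharmonic there for a suitable $C'$. The maximum principle on the two sides of $\partial\Omega$ now gives
\[
\delta_n\le\delta_n(x_n)+C\quad\text{on }\R^3 .
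\]

Suppose that $\delta_n(x_n)\to\infty$ along a subsequence, and magnify about $x_n$. In the magnified coordinate $x$ we have $r\le r(x_n)+|x|/\sqrt n$. The last inequality and \eqref{crude} then show that
\[
W_n:=d_n-d_n(0)\le C(1+|x|).
\]
On compact sets $d_n-\log\Tr H_n$ is bounded. By Lemma \ref{compact} the magnified monopoles subconverge, in suitable gauges, to a solution on $\R^3$.

Let $G_n$ be the holomorphic frame of $\cA_n$ and put $\widehat G_n=e^{-d_n(0)/2}G_n$. The operator norm of $\widehat G_n$ with respect to $K_n$ is $e^{W_n/2}$. So the $\widehat G_n$ are locally bounded. They solve linear elliptic systems with convergent coefficients, and hence subconverge to some $\widehat G$, holomorphic in the flat sense, with $\widehat G(0)\ne0$ and $\det\widehat G=0$.

Holomorphic bundles on $\C$ are trivial, so the limiting solution has a global holomorphic frame. In this frame $\widehat G$ is an entire matrix function of $z$ of rank at most one. Thus $\widehat G=\sigma\otimes\phi$, where $\phi$ is an entire covector without zeros and $\sigma$ is a holomorphic section. By Lemma \ref{ineq}(c), $f=\log|\sigma|^2$ is subharmonic.

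Now $W_n\to W=f+\log|\phi|_{K_\infty}^2$ pointwise. As the $W_n$ are subharmonic up to a bounded error, they also converge in $L^1_{\rm loc}$. Lemmas \ref{ineq}(a) and \ref{error} give $\Delta W\ge-Ce^{-c|\tau|}$. This contradicts Lemma \ref{liouville}.
\end{proof}

\section{The Wall}\label{swall}

\subsection{The periodic wall}
Suppose now that in \eqref{Kinf}
\[
[s]=[\Theta(\alpha z)],\qquad |s|^2e^{-b|z|^2}=\|\Theta\|^2(\alpha z).
\]
Let $\gamma\in\Gamma$ act on $\R^3$ by the translation which preserves $\tau$ and sends $z$ to $z+\gamma/\alpha$. By \eqref{theta},
\begin{equation}\label{equiv}
K_\infty(\gamma x)=g_\gamma K_\infty(x)g_\gamma^\dagger .
\end{equation}

\begin{proposition}\label{wall}
At most one metric $\widetilde H$ on $\R^3$ solves the flat equation and has $d(\widetilde H,K_\infty)$ bounded. It satisfies
\[
\sup_{\tau=-T}d(\widetilde H,1)\to0\quad\text{as }T\to\infty .
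\]
\end{proposition}

\begin{proof}
Let $H_1,H_2$ be two such metrics. Then $d(H_1,H_2)$ is bounded and subharmonic. By the maximum principle in each half-space, its supremum $d_0$ equals its supremum on the plane $\tau=0$. Translate by elements of $2\Gamma$, which preserve $K_\infty$, and take a limit using Lemma \ref{compact}(c). We obtain two such metrics whose distance attains the maximum $d_0$, and so is constant.

For this new pair $h=H_1^{-1}H_2$ is an entire function of $z$, by Lemma \ref{ineq}(b), and it is bounded in the norm of $K_\infty$. For $\tau\le0$ this is the standard norm, so $h$ is constant. For $\tau\ge2$ the norm of $(1-\Pi)h\Pi$ is multiplied by $e^w$, which tends to infinity with $\tau$. So $h$ preserves every line $[s(z)]$. There are infinitely many of these, whence $h=1$ and $d_0=0$.

By uniqueness $\widetilde H$ also satisfies \eqref{equiv}. Let $T_j\to\infty$. The translates $\widetilde H(z,t-T_j)$ subconverge to a bounded solution $H'$ satisfying \eqref{equiv}. Then $\Tr H'$ is a bounded subharmonic function on the flat cylinder $\R^3/2\Gamma\cong T^2\times\R$, and is therefore constant. Lemma \ref{ineq}(b) with $K=1$ shows that $H'$ is entire, and hence constant. It commutes with all the $g_\gamma$, so $H'=1$. By periodicity the convergence is uniform on the planes $\tau=-T_j$.
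\end{proof}

\subsection{Star-shaped domains}

\begin{theorem}\label{star}
The monopoles $\cA_n$, of charge $n$ and mass $nm_0$, converge to $\cA$ in $C^\infty_{\rm loc}(\Omega)$ in the radial gauge. If $\cA$ varies continuously in a compact family of solutions on a fixed neighbourhood of $\overline\Omega$, then the convergence is uniform, and for large $n$ the monopole $\cA_n$ varies continuously.
\end{theorem}

\begin{proof}
Let $e_{n,T}(\omega)$ be the value of $d(H_n,H)$ at the point of the ray $\omega$ where $\tau=-T$. By Proposition \ref{bounded} it is bounded independently of $n$ and $T$.

Fix $\omega$, and magnify about $(\rho(\omega),\omega)$ along a sequence of $n$ with $\omega\in S_n$. By Lemma \ref{sections}(b), each limit $K_\infty$ is a translate, along the plane $\tau=0$, of a periodic model depending only on $\omega$. By Proposition \ref{bounded} and Lemma \ref{compact}(c), $H_n$ subconverges to a solution at bounded distance from $K_\infty$. Proposition \ref{wall} gives
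\[
\lim_{T\to\infty}\ \limsup_{n\to\infty}\ 1_{S_n}(\omega)\,e_{n,T}(\omega)=0 .
\]
The area of $S^2\setminus S_n$ tends to zero, so Fatou's lemma and dominated convergence yield
\[
\lim_{T\to\infty}\ \limsup_{n\to\infty}\int_{S^2}e_{n,T}=0 .
\]

The function $d(H_n,H)/r$ is bounded and subharmonic on $\{\tau<-T\}\setminus0$. These domains converge smoothly to $\Omega$, so their Poisson kernels are uniformly bounded at points of any compact subset of $\Omega$. Hence $H_n\to H$ locally uniformly.

By Lemma \ref{compact}(b), $|\Phi_n|$ is locally bounded on $\Omega\setminus0$, and so on $\Omega$ by the maximum principle. Any subsequence thus has a further subsequence converging in the radial gauge. The limit $\cA'$ has metric $H$. If $G'$ is its frame, $G'G^{-1}$ is unitary and carries $\cA$ to $\cA'$. It equals $1$ at the origin and is constant along rays, so $\cA'=\cA$.

The argument is unchanged if $\cA$ is replaced by a convergent sequence of solutions, and this gives uniformity in compact families. For continuity, fix $n$ and let the parameter converge. The corresponding $K_n$ converge, and the monopoles subconverge because $|\Phi|\le nm_0$. By \eqref{crude}, the metric $H'$ of any limit satisfies $d(H',H_n)/r\le2p_n$, where $H_n$ belongs to the limiting parameter. The left side is subharmonic and tends to zero at infinity, so $H'=H_n$.
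\end{proof}

\section{General Compact Sets}\label{sgen}

Let $L\subset L'$ be compact. Say that solutions \emph{extend approximately} from $L$ to $L'$ if each solution defined near $L$ is, up to gauge and on some neighbourhood of $L$, a $C^\infty$ limit of solutions defined near $L'$.

\subsection{Thin sets}

\begin{lemma}\label{thin}
If $\Sigma$ is compact and has measure zero, solutions extend approximately from $L$ to $L\cup\Sigma$.
\end{lemma}

\begin{proof}
$SU(2)$ bundles over $3$-manifolds are trivial. So we may extend the given solution from a neighbourhood $U$ of $L$ to a smooth pair $\widetilde\cA$ on a closed ball $\overline B$, where $B\supset L\cup\Sigma$. Equation \eqref{bog} for $\widetilde\cA+\alpha$, with the usual gauge condition, reads
\[
\cD\alpha+q(\alpha)=\beta .
\]
Here $\cD$ is of Dirac type, $q$ is quadratic and algebraic, and $\beta$ is smooth and vanishes on $U$.

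An element of the Dirichlet kernel of $\cD\cD^*$ is annihilated by $\cD^*$. Its extension by zero is too, so it vanishes by unique continuation. Thus $\cD^*(\cD\cD^*)^{-1}:L^4(B)\to W^{1,4}(B)$ is a bounded right inverse of $\cD$.

Take open neighbourhoods $U_j$ of $\Sigma$ with volume tending to zero. Then $1_{U_j}\beta\to0$ in $L^4$. The contraction principle gives $\alpha_j\to0$ in $W^{1,4}$ with $\cD\alpha_j+q(\alpha_j)=1_{U_j}\beta$. On $U\cup U_j$ the right side is $\beta$, so $\widetilde\cA+\alpha_j$ is a smooth solution there. Elliptic regularity gives $\alpha_j\to0$ in $C^\infty_{\rm loc}(U)$.
\end{proof}

\subsection{Filling a tetrahedron}

\begin{lemma}\label{horn}
Let $\sigma$ be a closed tetrahedron such that $\Lambda=L\cap\sigma$ is the union of three of its faces. Then solutions extend approximately from $L$ to $L\cup\sigma$.
\end{lemma}

\begin{proof}
Let $\cA$ be defined near $L$, and take as origin the vertex common to the three faces. The set $\Lambda$ is star-shaped. Hence it lies in some $\Omega=\{r<\rho(\omega)\}$ whose closure is in the domain of $\cA$. Theorem \ref{star} gives monopoles $\cA_n\to\cA$ on $\Omega$. We glue $\cA_n$ to $\cA$ by a method which needs no bound on $\cA_n$ outside $\Omega$.

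Use the flat version, with the $t$-axis passing through the origin and an interior point of the fourth face. Then $\Lambda$ is a graph over a triangle in the $z$-plane. It therefore has a neighbourhood
\[
V=\{z\in D,\ |t-f(z)|<\eta\}\Subset\Omega,
\]
with $D$ convex and $f$ smooth. In a frame annihilated by $D_t-i\Phi$ we have $D_{\bar z}=\partial_{\bar z}+M(z)$. Since $D$ is planar, we may choose such a frame $G$ for $\cA$ with $M=0$. The frames for $\cA_n$ with the same values on $t=f(z)$ then have $M_n\to0$. Shrink $V$ slightly and solve $\partial_{\bar z}\gamma_n=-M_n\gamma_n$ with $\gamma_n\to1$, by iterating the Cauchy transform. After normalising determinants we have holomorphic frames $G_n$ for $\cA_n$ with $G_n\to G$ in $C^\infty(\overline V)$.

Choose open sets $U_1\supset L$, within the domain of $\cA$, and $U_2\supset\sigma$, such that $U_1\cap U_2\subset V$. Choose a smoothly bounded open set $U$ with $L\cup\sigma\subset U\Subset U_1\cup U_2$. Join the holomorphic bundle of $\cA$ over $U_1$ to that of $\cA_n$ over $U_2$ by identifying $G$ with $G_n$. Combine the two metrics with a fixed partition of unity and normalise the determinant, obtaining $K'_n$. Off the overlap $\mu(K'_n)=0$, and on it the two metrics differ by $o(1)$ in $C^\infty$. Thus $\sup_U|\mu(K_n')|\to0$.

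Theorem \ref{dirichlet} gives a solution $H'_n$ on $U$ which equals $K_n'$ on $\partial U$. By Lemma \ref{ineq}(a) and the maximum principle,
\[
d(H'_n,K'_n)\le C(U)\sup_U|\mu(K'_n)|\to0 .
\]
On $U\cap U_1$ the holomorphic bundle is that of $\cA$, and $H_n'$ converges locally uniformly to the metric of $\cA$. The convergence is smooth by Lemma \ref{compact}(c).
\end{proof}

\subsection{Proof of Theorem \ref{runge}}
Let $\cA$ be defined on a bounded open set $U\supset X$. As $\R^3\setminus X$ is connected, it contains a closed connected set $Y\supset\R^3\setminus U$. Triangulate $\R^3$ by subdividing a cubical grid, so finely that no tetrahedron meets both $X$ and $Y$. Call a tetrahedron \emph{outer} if it meets $Y$. The union $L_0$ of the others is a compact neighbourhood of $X$ in $U$. Since $Y$ is connected, any two outer tetrahedra are joined by a chain of outer tetrahedra with successive members sharing a face.

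Let $Q$ be a cube formed from the grid, with $L_0\cup\overline B_R$ in its interior. The \emph{depth} of an outer tetrahedron in $Q$ is the least length of such a chain leading out of $Q$. For each of these tetrahedra select one face, its \emph{door}, shared with an outer tetrahedron that has smaller depth or lies outside $Q$. Let $\Sigma$ be the union of all edges in $Q$ and of all triangles in $Q$ other than doors.

Lemma \ref{thin} takes us from $L_0$ to $L_0\cup\Sigma$. Now add the outer tetrahedra of $Q$ in order of decreasing depth. When one is added its door is still absent. Each of its other faces is present, being either in $\Sigma$ or the door of a deeper tetrahedron. So Lemma \ref{horn} applies at every step.

After finitely many steps we have approximated $\cA$, as well as we please on a fixed neighbourhood of $X$, by solutions defined near $Q$. Theorem \ref{star} with $\Omega=B_R$ and a diagonal argument finish the proof of the first statement.

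For the second, let $O$ be a bounded component of $\R^3\setminus X$, and take the Dirac monopole with $|\Phi|=1/(2|x-x_0|)$ for some $x_0\in O$. Let $y\in\partial O$ be nearest to $x_0$. At points of the segment from $y$ to $x_0$ arbitrarily close to $y$, $|\Phi|$ exceeds its maximum on $\partial O$. For a monopole $|\Phi|$ is subharmonic on $O$, so no limit of monopoles can behave in this way. \qed

\section{Jets and Zeros of the Higgs Field}\label{szero}

Work in the radial gauge about the origin. Let $\mathcal P_k$ be the space of $su(2)$-valued harmonic polynomials of degree at most $k$. Each polynomial is uniquely the sum of a harmonic one and a multiple of $|x|^2$. Let $J(\cA)\in\mathcal P_k$ be the harmonic part of the Taylor polynomial of $\Phi$ of degree $k$.

\begin{lemma}\label{formal}
The $k$-jet of a solution is a universal polynomial in $J=J(\cA)$. For $|J|\le1$ the Taylor polynomial of $\Phi$ is $J+O(|J|^2)$.
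\end{lemma}

\begin{proof}
In the radial gauge $A_j(x)=\int_0^1t\,x_iF_{ij}(tx)\,dt$. By \eqref{bog}, the homogeneous term $A^{(l)}$ is therefore determined by $\Phi^{(l)}$ and terms of lower degree. The equation $D_iD_i\Phi=0$ expresses $\Delta\Phi^{(l)}$ through brackets of terms of lower degree. Both claims follow by induction on $l$.
\end{proof}

\begin{lemma}\label{brouwer}
There is a closed ball $\mathcal B\subset\mathcal P_k$ about $0$ with the following property. For all large $n$ there is a continuous family $\cA_n^P$, $P\in\mathcal B$, of monopoles of charge $n$ and mass $n/2$, bounded in $C^\infty(\overline B_{1/2})$ uniformly in $n$ and $P$. For every continuous $Y:\mathcal B\to\frac12\mathcal B$ there is a $P$ with $J(\cA_n^P)=Y(P)$.
\end{lemma}

\begin{proof}
For $P\in\mathcal P_k$ choose a polynomial $1$-form $a$, linear in $P$, with $da=*dP$ and $d^*a=0$. Then $(a,P)$ lies in the kernel of the operator $\cD$ of Lemma \ref{thin} at the trivial pair. For small $P$ the contraction principle gives solutions $\cA^P=(a,P)+O(|P|^2)$ on $B_2$, depending continuously on $P$. Passing to the radial gauge changes the Higgs field by $O(|P|^2)$. So $J(\cA^P)-P\in\frac14\mathcal B$ for $P\in\mathcal B$, if $\mathcal B$ is small.

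Apply Theorem \ref{star} with $\Omega=B_1$. For large $n$ we get a continuous family with $J(\cA_n^P)-P\in\frac12\mathcal B$. The map $P\mapsto P-J(\cA^P_n)+Y(P)$ then sends $\mathcal B$ to itself, and has a fixed point by Brouwer's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{jets}}
Equation \eqref{bog} is invariant under $\cA(x)\mapsto\epsilon\cA(\epsilon x)$, and for small $\epsilon$ this brings $J(\cA)$ into $\frac12\mathcal B$. Apply Lemma \ref{brouwer} with $Y$ constant, then Lemma \ref{formal}, and undo the scaling. \qed

\subsection{Proof of Theorem \ref{zeros}}
Identify $su(2)$ with $\R^3$, oriented so that the zero of the $1$-monopole has degree $+1$. Choose coordinates in which the points $x_j=(z_j,t_j)$ have distinct $z_j$. Let $q_0=\prod_j(z-z_j)$, and take polynomials $q_1,q_2$ with $q_1(z_j)=\epsilon_j$ and $q_2(z_j)=\epsilon_jt_j$. The map
\[
P_0=\big(\operatorname{Re}q_0,\ \operatorname{Im}q_0,\ t\operatorname{Re}q_1-\operatorname{Re}q_2\big)
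\]
is harmonic. It vanishes exactly at the $x_j$, where its Jacobian is $\epsilon_j|q_0'(z_j)|^2$. Take $k$ so large that $P_0\in\mathcal P_k$ and evaluation at the $x_j$ has a linear right inverse $I:su(2)^p\to\mathcal P_k$.

Put $m=n/2$ and rescale $\cA_n^P$ to unit mass, so that its Higgs field becomes $\Phi'(x)=m^{-1}\Phi(x/m)$. Then $J$ becomes $J'=N_mJ$, where $N_m$ multiplies terms of degree $l$ by $m^{-l-1}$. Write $\Phi'=J'+E$. The derivatives of $\Phi'$ of order $k+1$ are $O(m^{-k-2})$ on $\overline B$. So by Taylor's theorem and Lemma \ref{formal},
\begin{equation}\label{E}
\|E\|_{C^1(\overline B)}\le C\big(|J'|^2+m^{-k-2}\big).
\end{equation}

Let $\delta=m^{-k-3/2}$. Let $v(P)$ be the nearest point to $(E(x_1),\dots,E(x_p))$ in the closed ball of radius $\delta$ about $0$. Define
\[
Y(P)=N_m^{-1}\big(\delta P_0-Iv(P)\big).
\]
This is continuous and $O(m^{-1/2})$. For large $n$, Lemma \ref{brouwer} therefore gives a $P$ with $J'=\delta P_0-Iv(P)$.

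For this $P$ we have $J'=O(\delta)$, and so $E=o(\delta)$ in $C^1(\overline B)$ by \eqref{E}. Hence $v(P)=(E(x_j))_j$, which gives $\Phi'(x_j)=0$ for every $j$. Moreover $\Phi'/\delta\to P_0$ in $C^1(\overline B)$. For large $n$ the zeros $x_j$ are thus nondegenerate of degree $\epsilon_j$, and there are no others in $\overline B$. \qed

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma \ref{ineq}}\label{pineq}
These facts are standard; compare \cite[Lemma 3.1]{Si}. Adjoin $\theta$, and add $\partial_\theta^2$ to $\cL$. For a nonvanishing local holomorphic section $v$ the curvature formula gives
\[
\cL\log H(v,v)\ge H(\mu(H)v,v)/H(v,v),
\]
with equality at a point where the covariant derivative of $v$ vanishes. At a given point take $v$ to be a top eigenvector of $K^{-1}H$, extended holomorphically with vanishing $K$-covariant derivative there. Then $\log(H(v,v)/K(v,v))$ touches $d$ from below and satisfies the inequality of (a) at that point. This proves (a).

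For two solutions, $h=K^{-1}H$ satisfies $\cL\Tr h=|h^{-1/2}\partial_Kh|^2$. If $\Tr h=2\cosh d$ is constant then $\partial_Kh=0$. Taking adjoints gives $\bar\partial h=0$, which is (b).

The first claim of (c) is contained in the curvature formula. The second follows because the logarithm of a sum of exponentials of subharmonic functions is subharmonic. For the third, expanding \eqref{mu} gives $\cL H\ge H(H^{-1}\partial_rH)^2=4|\Phi|^2H$ as Hermitian matrices.

\subsection{Proof of Lemma \ref{compact}}\label{pcompact}
(a) The identity $\Delta|\Phi|^2=2|D\Phi|^2$ and \eqref{bog} bound the curvature in $L^2_{\rm loc}$. Since $2>3/2$, Uhlenbeck's theorem \cite{Uh} and elliptic regularity bound $\Phi$, $F$ and all their covariant derivatives locally. This gives the convergence, also in the radial gauge.

(b) Let $g_j=\log\Tr H_j-\log\Tr H_j(x_0)$. These functions are $\cL$-subharmonic, locally bounded above and zero at $x_0$. Hence $g_j$, $\nabla g_j$ and $\cL g_j$ are bounded in $L^1_{\rm loc}$. By Lemma \ref{ineq}(c),
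\[
2|\Phi_j|\le(\cL g_j)^{1/2}+|\nabla g_j| .
\]
So the subharmonic functions $|\Phi_j|$ are bounded in $L^1_{\rm loc}$, and therefore locally bounded.

(c) By (a) and (b) the solutions subconverge. Their frames are bounded solutions of linear elliptic systems with convergent coefficients, and so subconverge smoothly.

\subsection{Proof of (\ref{decay})}\label{pdecay}
The function $y=\partial_r\log|Gv|$ satisfies $|y|\le|\Phi|\le m$, which gives the first bound. Also
\[
\partial_ry=2(|\Phi|^2-y^2)+O(|D\Phi|).
\]
At infinity $|\Phi|\to m$ and $D\Phi\to0$ uniformly \cite{JT}. So for small $\eta>0$ there is an $r_\eta$ beyond which $y$ increases at a definite rate whenever $|y|\le m-\eta$. A decaying solution must then have $y\le-m+\eta$ for all $r\ge r_\eta$.

\subsection{Proof of Lemma \ref{sections}}\label{psections}
Measure derivatives in the metric $n\,g_{S^2}$. We need two facts.

First, let $\mathsf P$ be the orthogonal projection onto holomorphic sections of $\mathcal O(n)$. Then
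\begin{equation}\label{bergman}
\sup|\sigma-\mathsf P\sigma|\le C\sup|\bar\partial\sigma| .
\end{equation}
Indeed $\sigma-\mathsf P\sigma=\bar\partial^*\beta$, where $\bar\partial\bar\partial^*\beta=\bar\partial\sigma$. On $(0,1)$-forms $2\bar\partial\bar\partial^*=\nabla^*\nabla+c_n$, with $c\le c_n\le C$ for large $n$ because $\kappa>0$. The maximum principle bounds $\beta$, and interior estimates then bound $\nabla\beta$.

Second, we use Auroux's theorem \cite[Theorem 2]{Au} that asymptotically holomorphic sections can be made uniformly transverse to zero by a small perturbation. For a bundle of complex rank two on a real surface, transversality is a lower bound on the norm, and the theorem gives the following. \emph{Given uniformly bounded holomorphic sections of $\C^2\otimes\mathcal O(n)$ and $\epsilon>0$, there are $\eta>0$ and, for large $n$, sections $\sigma'_n$ uniformly within $\epsilon$ of them such that $|\sigma_n'|\ge\eta$ and $|\bar\partial\sigma_n'|=O(n^{-1/2})$.}

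Regard the two hemispheres as coordinate discs $|\zeta|\le1$. In each take those squares of a grid of side $n^{-2/5}$ which lie in the disc. On a square with centre $\zeta_0$ choose the frame $e$ so that
\[
\varphi=b_0|\zeta-\zeta_0|^2+O(|\zeta-\zeta_0|^3),
\]
and put $\xi=\sqrt{nb_0/\pi}\,(\zeta-\zeta_0)$. As $n\cdot n^{-6/5}\to0$, the holomorphic section $\Theta(\xi)e^n$ has norm $(1+o(1))\|\Theta\|(\xi)$ on the square.

Put $l=n^{-9/20}$. Cut this section off smoothly within distance $l$ of the edge of its square, and sum over the squares to obtain $\sigma_n^0$. Since $\sqrt n\,l\to\infty$, we have $\bar\partial\sigma^0_n\to0$. Apply Auroux's theorem to $\mathsf P\sigma_n^0$ with $\epsilon=\frac14\min\|\Theta\|$, obtaining $\sigma'_n$.

Let $\chi_n$ be a cutoff, with derivative tending to zero, which vanishes outside the squares and within $l$ of their edges, and equals $1$ in the squares at distance more than $2l$ from the edges. Set
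\[
\sigma_n=\chi_n\sigma_n^0+(1-\chi_n)\sigma_n' .
\]
Where $\chi_n\ne0$ we have $|\sigma_n|\ge\min\|\Theta\|-\epsilon-o(1)$, and elsewhere $|\sigma_n|\ge\eta$. Also $\sigma_n$ is bounded and $\bar\partial\sigma_n\to0$. Finally put
\[
s_n=\mathsf P\big(H_b^{-1/2}\sigma_n\big).
\]
By \eqref{bergman}, $s_n=H_b^{-1/2}\sigma_n+o(1)$ uniformly, which proves (a).

Let $S_n$ consist of the points of the squares at distance more than $3l$ from the edges. Its complement has area $O(n^{-1/20})$. On a magnified disc of any fixed radius about a point of $S_n$, we have $\sigma_n=\Theta(\xi)e^n$ for large $n$. Reducing $\xi$ modulo $2\Gamma$ and passing to a subsequence gives (b). Neither $\sigma_n$ nor $S_n$ depends on $H_b$, so the last assertion is clear.

\subsection{Proof of Lemma \ref{error}}\label{perror}
By Lemma \ref{sections}(a) and Cauchy's estimates, each derivative of $\Pi$ or of $\log|s_n|_{H_b}^2$ costs at most a factor $C\sqrt n$. In the layer $0\le\tau\le2$ the same is then true of $K_n$, which is bounded there. So $|\mu(K_n)|\le Cn$ in this layer.

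For $\tau\ge2$ the splitting $\ell\oplus\ell^\perp$ is $K_n$-orthogonal and independent of $r$. Writing $s_n=\tilde s\,e^n$, we have
\[
\log K_n(\tilde s,\tilde s)=n\varphi-n\psi ,
\]
which $\cL$ annihilates by \eqref{kappa}. The metric on $\C^2/\ell$ is dual to that on $\ell$. Thus neither line bundle contributes to $\mu(K_n)$. The Gauss--Codazzi equations leave only the second fundamental form $\beta\in\Omega^{0,1}(S^2,\operatorname{Hom}(\ell^\perp,\ell))$:
\[
r^2|\mu(K_n)|\le C\big(|\beta|_{K_n}^2+|\nabla^{K_n}\beta|_{K_n}\big),
\]
with derivatives taken along the unit sphere.

With respect to $H_b$ we have $|\beta|\le C\sqrt n$ and $|\nabla\beta|\le Cn$. Passing to $K_n$ multiplies these norms by $e^{-w}\le Ce^{-n\psi}$, and changes the connection by $-2\partial w$. As $|\nabla_{S^2}\psi|\le C(r-\rho)$, we have $|\nabla_{S^2}w|\le C\sqrt n\,(1+\tau)$. Therefore
\[
|\mu(K_n)|\le Cn(1+\tau)e^{-n\psi}.
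\]
Finally $u\ge c\min(r-\rho,1)$ gives $n\psi\ge c\tau$ for $\tau\ge2$, and the lemma follows.

\end{document}
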